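\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prop}[lma]{Proposition}
\newtheorem{df}[lma]{Definition}
\newtheorem{rem}[lma]{Remark}
\newtheorem{eg}[lma]{Example}
\newtheorem{nota}[lma]{Notation}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\re}{Re}

\title[Unitary Banach algebras]{Unitary Banach algebras and the converse of the Russo--Dye theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

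\begin{document}

\begin{abstract}
A unital Banach algebra is called unitary if its unit ball is the closed convex hull of its invertible isometries. We study two open problems on how closely such algebras resemble C*-algebras. The first asks whether a Banach space $X$ with $\B(X)$ unitary must be a Hilbert space. We prove that it must if $X$ is reflexive. The same holds if $X$ has the Radon--Nikod\'ym property, is Asplund, or is separable and does not contain $\ell^1$. Only operators of rank at most two are needed.

The second problem, due to Becerra Guerrero, Burgos, Kaidi and Rodr\'iguez-Palacios, asks whether every semisimple unitary complex Banach algebra has an involution that inverts its unitaries. We settle it in the negative, with a primitive quotient of the group algebra of a metabelian group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the structure of a unital C*-algebra is carried by its unitary group. A basic instance is the theorem of Russo and Dye \cite{RD}, by which the closed unit ball is the closed convex hull of the unitaries. The involution is not needed to state this, since the unitaries are exactly the invertible elements $u$ with $\|u\|=\|u^{-1}\|=1$. Unital Banach algebras that satisfy the conclusion of the Russo--Dye theorem are called \emph{unitary}. They were studied by Cowie \cite{Cow} and by Hansen and Kadison \cite{HK}, and later in \cite{BCRW,BBKR1}. Apart from C*-algebras, the main examples are the group algebras $\ell^1(\Gamma)$ and their quotients.

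It is natural to ask which features of C*-algebras follow from this property. For the algebra $\B(X)$ of all bounded operators on a Banach space, the question is whether the Russo--Dye theorem has a converse:

\begin{center}
\emph{If $\B(X)$ is unitary, must $X$ be a Hilbert space?}
\end{center}

\noindent This is the subject of \cite{BRW} and \cite{BBKR2}. In finite dimensions, the answer is positive by averaging over the isometry group. In general, the hypothesis makes $X$ convex-transitive, and reflexive convex-transitive spaces are uniformly convex and almost transitive; see \cite[Section~6]{BR}. These properties do not single out Hilbert spaces, since $L^p[0,1]$ has them for every $p\in(1,\infty)$.

The earlier positive results that we know of assume additional algebraic or holomorphic structure. Becerra Guerrero, Rodr\'iguez-Palacios and Wood \cite{BRW} treat complex spaces for which the open unit ball of $X$, $X^*$ or $X^{**}$ has a nonlinear biholomorphic automorphism. Becerra Guerrero, Burgos, Kaidi and Rodr\'iguez-Palacios \cite{BBKR2} treat those for which $\B(X)$ has an involution sending each surjective isometry to its inverse, and they also prove variants for real spaces. To our knowledge, the question was open even for uniformly convex spaces. We answer it for all reflexive spaces and for several large classes of nonreflexive ones.

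\begin{thmintro}\label{intro main} (See Theorem~\ref{main}.)
Let $X$ be a real or complex Banach space satisfying at least one of the following conditions:
\begin{enumerate}[label=(\alph*)]
\item The unit ball of $X$ or of $X^*$ has a slice of diameter less than $2$. This holds if $X$ is reflexive, has the Radon--Nikod\'ym property, or is Asplund.
\item $X$ is separable and contains no isomorphic copy of $\ell^1$.
\item $X$ is a separable Banach lattice with order continuous norm.
\item $X$ is an $L$-summand in $X^{**}$.
\item $X$ or $X^*$ has a nontrivial $L$-summand.
\end{enumerate}
If $\B(X)$ is unitary, then $X$ is a Hilbert space.
\end{thmintro}

Here and below, ``Hilbert space'' is meant isometrically. We do not settle the question for arbitrary Banach spaces. By Theorem~\ref{intro main}, a counterexample would be nonreflexive, and a separable one would contain $\ell^1$.

The proof tests the hypothesis on an operator of maximal determinant from a two-dimensional quotient of $X$ to a two-dimensional subspace. It is related to a theorem of Sain and Paul \cite{SP}, who characterized Euclidean spaces, in finite dimensions, by the property that the norming vectors of every operator form a subspace. Aubrun and Cavichioli \cite{AC} proved that theorem by means of a maximal volume position. Since our test involves only two vectors and two functionals, we can often replace the norm topology by the weak operator topology.

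\begin{thmintro}\label{intro wot} (See Theorem~\ref{wot}.)
Let $X$ be a real or complex Banach space that has the Radon--Nikod\'ym property or is Asplund. Then $X$ is a Hilbert space if and only if every contraction of rank at most two is a weak operator limit of convex combinations of surjective isometries.
\end{thmintro}

Some hypothesis on $X$ is needed here, as $L^1[0,1]$ shows; see Example~\ref{L1}.

The second problem concerns the involution assumed in \cite{BBKR2}. It was proved in \cite{BBKR1} that every \emph{commutative} semisimple unitary complex Banach algebra has an involution that inverts its unitaries, and the authors asked whether commutativity can be removed. Since $\B(X)$ is semisimple, a positive answer would, by \cite{BBKR2}, solve the first problem for all complex spaces. We show that the answer is negative.

\begin{thmintro}\label{intro inv} (See Theorem~\ref{no involution}.)
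There is a separable, primitive, unitary complex Banach algebra $A$ containing commuting unitaries $u_1,\dots,u_{10}$ such that
\[u_1+\dots+u_{10}=0\qquad\text{and}\qquad u_1^{-1}+\dots+u_{10}^{-1}\neq 0.\]
In particular, no additive map $A\to A$ sends every unitary to its inverse.
\end{thmintro}

Examples that are not semisimple are classical, and come from the failure of spectral synthesis \cite[Section~7.7]{Rud}. In those examples, the obstruction lies in the radical. We move it out of the radical by passing to a wreath product. Following \cite{BBKR1}, a group $\Gamma$ is called \emph{good} if every primitive ideal of $\ell^1(\Gamma)$ is self-adjoint. Our construction also answers the question of whether all groups are good.

\begin{corintro} (See Corollary~\ref{not good}.)
The group $\Z\wr\Z$ and the nonabelian free groups are not good.
\end{corintro}

\section{Preliminaries}

In this section, we fix our notation and state the classical theorems on which the proofs rely.

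\begin{nota}
Banach spaces are nonzero and are taken over $\K\in\{\R,\C\}$. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$, and $G_X$ for its group of surjective linear isometries. For $y\in X$ and $f\in X^*$, the operator $x\mapsto f(x)y$ is denoted by $y\otimes f$. A \emph{slice} of $B_X$ is a set of the form
\[S(f,\eta):=\{x\in B_X\colon \re f(x)>1-\eta\}\]
with $f\in S_{X^*}$ and $\eta>0$. A slice of $B_{X^*}$ is a \emph{weak-$*$ slice} if it is defined by an element of $S_X$.
\end{nota}

\begin{df}
Let $A$ be a Banach algebra with a unit of norm one. An element $u\in A$ is a \emph{unitary} if it is invertible and $\|u\|=\|u^{-1}\|=1$. The algebra $A$ is \emph{unitary} if $B_A$ is the closed convex hull of its unitaries.
\end{df}

\begin{rem}\label{quotients}
Let $\Gamma$ be a group and let $I$ be a proper closed ideal of $\ell^1(\Gamma)$. The unimodular multiples of the point masses map to unitaries of $\ell^1(\Gamma)/I$, and the open unit ball maps onto the open unit ball. Hence $\ell^1(\Gamma)/I$ is unitary.
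\end{rem}

\begin{df}
For a Banach space $X$, we write $\cN(X)$ and $\cW(X)$ for the closures of the convex hull of $G_X$ in the norm topology and in the weak operator topology, respectively.
\end{df}

Thus $\cN(X)\subseteq\cW(X)\subseteq B_{\B(X)}$, and $\B(X)$ is unitary precisely when $\cN(X)=B_{\B(X)}$. By the Hahn--Banach theorem, an operator $T$ lies in $\cW(X)$ if and only if
\begin{equation}\label{HB}
\re\sum_{j=1}^m f_j(Tx_j)\leq\sup_{g\in G_X}\re\sum_{j=1}^m f_j(gx_j)
\end{equation}
for all $m\geq 1$, all $x_1,\dots,x_m\in X$ and all $f_1,\dots,f_m\in X^*$.

\begin{thm}\label{classical}
Let $X$ be a real or complex Banach space.
\begin{enumerate}
\item (James \cite{Jam}.) If there is $\delta>0$ such that $\min\{\|x+y\|,\|x-y\|\}\leq 2-\delta$ for all $x,y\in B_X$, then $X$ is reflexive.
\item (See \cite{Bou}.) If $X$ has the Radon--Nikod\'ym property, then $B_X$ has slices of arbitrarily small diameter. If $X$ is Asplund, then $B_{X^*}$ has weak-$*$ slices of arbitrarily small diameter. Reflexive spaces have both properties, and spaces with separable dual are Asplund.
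\item (Dvoretzky; see \cite{Mil}.) If $X$ is infinite-dimensional and $\ep>0$, then $X$ has a subspace that is $(1+\ep)$-isomorphic to the two-dimensional Hilbert space over $\K$.
\item (Odell--Rosenthal \cite{OR}.) If $X$ is separable and contains no copy of $\ell^1$, then every element of $X^{**}$ is the weak-$*$ limit of a sequence in $X$.
\end{enumerate}
\end{thm}

\begin{df}\label{L def}
A projection $P$ on a Banach space $Y$ is an \emph{$L$-projection} if $\|y\|=\|Py\|+\|y-Py\|$ for all $y\in Y$. Its range is called an \emph{$L$-summand}, and it is \emph{nontrivial} if $P\neq 0,1$.
\end{df}

The $L$-projections on $Y$ commute and form a complete Boolean algebra, in which increasing nets converge strongly to their suprema; see \cite[Section~I.1]{HWW}.

\section{Contractions of rank two}\label{rank two section}

The aim of this section is to prove Theorem~\ref{intro wot}. We use operators of rank one to obtain uniform convexity, and then operators of rank two to obtain the parallelogram law. The first step belongs to the theory of convex-transitive spaces \cite[Section~6]{BR}, and we prove it in the form that we need.

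\begin{lma}\label{slice}
Let $Y$ be a Banach space, let $\mathcal{V}\subseteq G_Y$, and let $\ph\in S_{Y^*}$ satisfy $\sup_{v\in\mathcal{V}}\re\ph(vy)=\|y\|$ for all $y\in Y$. If $y,y'\in B_Y$ and $\|y+y'\|>2-\eta$, then
\[\|y-y'\|\leq\operatorname{diam}S(\ph,\eta).\]
\end{lma}

\begin{proof}
Choose $v\in\mathcal{V}$ with $\re\ph(vy)+\re\ph(vy')>2-\eta$. Each summand is at most $1$, so $vy$ and $vy'$ both lie in $S(\ph,\eta)$. Now use that $\|y-y'\|=\|vy-vy'\|$.
\end{proof}

\begin{prop}\label{uc}
A Banach space $X$ is uniformly convex in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $\cW(X)$ contains the contractions of rank one, and $B_X$ has a slice, or $B_{X^*}$ has a weak-$*$ slice, of diameter less than $2$.
\item $\cN(X)$ contains the contractions of rank one, and $B_{X^*}$ has a slice of diameter less than $2$.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases, we may apply \eqref{HB} to the operators $y\otimes h$ with $y\in S_X$ and $h\in S_{X^*}$. This gives
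\begin{equation}\label{ct}
\sup_{g\in G_X}\re f(gx)=\|f\|\|x\|\qquad\text{for all } x\in X \text{ and } f\in X^*.
\end{equation}
For $f\in X^*$ and $u\in X^{**}$, the functional $T\mapsto u(T^*f)$ on $\B(X)$ is norm continuous and takes the value $f(y)u(h)$ at $y\otimes h$. In case (ii), we therefore also have
\[\sup_{g\in G_X}\re u(g^*f)=\|u\|\|f\|.\]
Hence Lemma~\ref{slice} applies to the given slice, either with $Y=X$ and $\mathcal{V}=G_X$, or with $Y=X^*$ and $\mathcal{V}=\{g^*\colon g\in G_X\}$. If the slice is $S(\ph,\eta)$ and its diameter is $d<2$, then $Y$ satisfies the hypothesis of Theorem~\ref{classical}(1) with $\delta=\min\{\eta,2-d\}$. Thus $Y$ is reflexive, and so is $X$.

By Theorem~\ref{classical}(2), the ball $B_X$ now has slices of arbitrarily small diameter. Applying Lemma~\ref{slice} to these slices, by means of \eqref{ct}, shows that $X$ is uniformly convex.
\end{proof}

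On a uniformly convex space, the operators in $\cW(X)$ attain their norms in a very restricted way.

\begin{lma}\label{contact}
Let $X$ be uniformly convex and let $T\in\cW(X)$. If $x_1,x_2\in S_X$ satisfy $\|Tx_1\|=\|Tx_2\|=1$, then $T$ is isometric on the span of $x_1$ and $x_2$.
\end{lma}

\begin{proof}
For $j=1,2$, choose $f_j\in S_{X^*}$ with $f_j(Tx_j)=1$. By \eqref{HB}, there is a sequence $(g_k)_k$ in $G_X$ with
\[\re f_1(g_kx_1)+\re f_2(g_kx_2)\to 2.\]
Then $\re f_j(g_kx_j)\to 1$, and hence $\|g_kx_j+Tx_j\|\to 2$, for $j=1,2$. Uniform convexity gives $g_kx_j\to Tx_j$. For every $x$ in the span of $x_1$ and $x_2$, we conclude that $\|Tx\|=\lim_k\|g_kx\|=\|x\|$.
\end{proof}

The next lemma supplies operators to which Lemma~\ref{contact} can be applied. Its proof is a perturbation argument of the kind used for John's ellipsoid; compare \cite{AC}.

\begin{lma}\label{det}
Let $E$ and $F$ be two-dimensional normed spaces over $\K$. Then there are an invertible contraction $R\colon F\to E$ and linearly independent vectors $v_1,v_2\in S_F$ with $\|Rv_1\|=\|Rv_2\|=1$.
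\end{lma}

\begin{proof}
Fix bases of $E$ and $F$, and let $R$ maximize $|\det R|$ over the compact set of contractions $F\to E$. Then $R$ is invertible and $\|R\|=1$. Suppose that all $v\in S_F$ with $\|Rv\|=1$ lie in a single one-dimensional subspace $L$. Let $Q$ be a projection on $F$ with kernel $L$, and for $0<t<1/2$ set
\[R_t:=(1-t)R+3tRQ.\]
The operator $(1-t)\mathrm{id}_F+3tQ$ has eigenvalues $1-t$ and $1+2t$. Therefore
\[|\det R_t|=(1-t)(1+2t)|\det R|>|\det R|.\]
To reach a contradiction, we show that $R_t$ is a contraction for small $t$. The set $K:=\{v\in S_F\colon\|Qv\|\geq 1/3\}$ is compact and disjoint from $L$, so there is $\gamma>0$ with $\|Rv\|\leq 1-\gamma$ for all $v\in K$. Assume that $3t\|Q\|\leq\gamma$. For $v\in K$, we get $\|R_tv\|\leq 1-\gamma+3t\|Q\|\leq 1$. For $v\in S_F\setminus K$, we get $\|R_tv\|\leq(1-t)+t=1$.
\end{proof}

\begin{prop}\label{hilbert}
Let $X$ be uniformly convex. If $\cW(X)$ contains every contraction of rank at most two, then $X$ is a Hilbert space.
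\end{prop}

\begin{proof}
Suppose first that $X$ is finite-dimensional. Averaging over the compact group $G_X$ yields a $G_X$-invariant Hilbert norm $|\cdot|$, and every element of $\cW(X)$ is a contraction for it. Given $x,y\in S_X$, some contraction of rank one maps $x$ to $y$, and hence $|y|\leq|x|$. Thus $|\cdot|$ is constant on $S_X$, and $X$ is a Hilbert space.

Now let $X$ be infinite-dimensional. Fix a two-dimensional quotient space $F$ of $X$, with quotient map $q\colon X\to F$.

\textbf{Claim:} \emph{Every two-dimensional subspace $E\subseteq X$ is isometric to $F$.} Let $R$, $v_1$ and $v_2$ be as in Lemma~\ref{det}. Then $T:=Rq$ is a contraction of rank two on $X$, so it belongs to $\cW(X)$. Since $X$ is reflexive, there are $x_1,x_2\in S_X$ with $qx_j=v_j$, and these satisfy $\|Tx_j\|=1$. By Lemma~\ref{contact}, every $x$ in the span of $x_1$ and $x_2$ satisfies
\[\|x\|=\|Rqx\|\leq\|qx\|\leq\|x\|.\]
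As $q$ maps this span onto $F$, the map $R$ is an isometry of $F$ onto $E$. This proves the claim.

By the claim and Theorem~\ref{classical}(3), the space $F$ is $(1+\ep)$-isomorphic to a Hilbert space for every $\ep>0$. Hence the parallelogram law holds in $F$. By the claim again, it holds in $X$.
\end{proof}

We can now assemble the characterization.

\begin{thm}\label{wot}
Let $X$ be a Banach space that has the Radon--Nikod\'ym property or is Asplund. Then the following conditions are equivalent:
\begin{enumerate}
\item $X$ is a Hilbert space.
\item $\cW(X)$ is the unit ball of $\B(X)$.
\item $\cW(X)$ contains every contraction of rank at most two.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1), let $T$ be a contraction, and let $P$ be the orthogonal projection onto a finite-dimensional subspace $E$. By the singular value decomposition, $PTP$ is a convex combination of operators $g\oplus 0$ on $E\oplus E^\perp$ with $g\in G_E$. Each of these is the midpoint of $g\oplus 1$ and $g\oplus(-1)$. Since $PTP\to T$ strongly as $E$ increases, (2) holds.

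Clearly (2) implies (3). If (3) holds, then $X$ is uniformly convex by Theorem~\ref{classical}(2) and Proposition~\ref{uc}(i), and Proposition~\ref{hilbert} gives (1).
\end{proof}

The theorem fails if the hypothesis on $X$ is dropped.

\begin{eg}\label{L1}
Let $X=L^1[0,1]$. We check \eqref{HB} for every contraction $T$. By approximation and linearity, we may assume that $x_j=\chi_{A_j}/|A_j|$ for a partition $A_1,\dots,A_m$ of $[0,1]$ into sets of positive measure. The left-hand side of \eqref{HB} is then at most $\sum_j\|f_j\|_\infty$.

Let $0<\ep<1$. Choose $A_j'\subseteq A_j$ with $|A_j'|=(1-\ep)|A_j|$. Choose also disjoint sets $D_j$ of positive measure, with total measure less than $1$, such that $|f_j|\geq\|f_j\|_\infty-\ep$ on $D_j$. Let $w_j$ be a unimodular measurable function with $w_jf_j=|f_j|$. Any two sets of positive measure are isomorphic once their measures are normalized. Hence there is $g\in G_X$ sending $\chi_{A_j'}/|A_j'|$ to $w_j\chi_{D_j}/|D_j|$ for every $j$. It satisfies
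\[\re f_j(gx_j)\geq(1-\ep)(\|f_j\|_\infty-\ep)-\ep\|f_j\|_\infty.\]
Letting $\ep\to 0$, we conclude that $\cW(X)$ is the whole unit ball.
\end{eg}

\section{Nonreflexive spaces}

In this section, we complete the proof of Theorem~\ref{intro main}. In view of Example~\ref{L1}, we have to use approximation in norm. Its advantage is that it passes to the bidual, where we apply it to the following set.

\begin{df}
For a Banach space $X$, we set
\[O(X):=\{u\in X^{**}\colon\|x+u\|\geq\|x\|\text{ for all }x\in X\}.\]
\end{df}

\begin{rem}\label{O rem}
The set $O(X)$ is norm closed and meets $X$ only in $0$. It is invariant under multiplication by scalars and under $g^{**}$ for $g\in G_X$. For $x\in X$ and $u\in X^{**}$, the restriction of $x$ to $\ker(u)\subseteq X^*$ has norm $\operatorname{dist}(x,\K u)$. By the bipolar theorem, it follows that $u\in O(X)$ if and only if $B_{X^*}\cap\ker(u)$ is weak-$*$ dense in $B_{X^*}$.
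\end{rem}

\begin{lma}\label{O hull}
Suppose that $\cN(X)$ contains the contractions of rank one and that $O(X)\neq\{0\}$. Then the norm closed convex hull of $O(X)\cap B_{X^{**}}$ contains $B_X$.
\end{lma}

\begin{proof}
Denote this hull by $C$, and fix $u\in O(X)$ with $\|u\|=1$. We have $g^{**}u\in C$ for all $g\in G_X$, and hence $T^{**}u\in C$ for all $T\in\cN(X)$. Taking $T=x\otimes f$ with $x\in B_X$ and $f\in B_{X^*}$ gives $u(f)x\in C$. Now let $u(f)\to 1$.
\end{proof}

In the next proof, the category argument in case (b) comes from the study of norming subspaces by Godefroy and Kalton \cite{GK}. The use of $\|u-2y\|$ in cases (c) and (d) is familiar from the theory of unconditional ideals \cite{GKS}.

\begin{prop}\label{asplund}
Let $X$ satisfy (b), (c) or (d) of Theorem~\ref{intro main}. If $\cN(X)$ contains the contractions of rank one, then $X$ is Asplund.
\end{prop}

\begin{proof}
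We first show that $O(X)=\{0\}$ in each case.

Assume (b). By Theorem~\ref{classical}(4), every $u\in X^{**}$ is a function of the first Baire class on the compact metrizable space $(B_{X^*},w^*)$. Its zero set is therefore a $G_\delta$. By Remark~\ref{O rem} and Baire's theorem, any two elements of $O(X)$ vanish on a common dense subset of $B_{X^*}$. Hence $O(X)$ is a closed linear subspace. Since it does not contain $B_X$, Lemma~\ref{O hull} gives $O(X)=\{0\}$.

In the other two cases, we find a contractive projection $\Pi$ on $X^{**}$ that fixes $X$ and satisfies
\begin{equation}\label{half}
\|\Pi u\|\leq\tfrac12\|u\|\qquad\text{for all }u\in O(X).
\end{equation}
Then no element of $S_X$ lies in the closed convex hull of $O(X)\cap B_{X^{**}}$, and Lemma~\ref{O hull} again gives $O(X)=\{0\}$.

Assume (d), and let $\Pi$ be the $L$-projection onto $X$. For $u\in O(X)$, we have $2\|\Pi u\|\leq\|u-2\Pi u\|=\|u\|$, which is \eqref{half}.

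Assume (c). Then $X$ is an ideal in the Banach lattice $X^{**}$; see \cite[Theorem~2.4.2]{MN}. Let $\Pi$ be the band projection onto the band generated by $X$. Let $u\in O(X)$ be nonzero, and let $a\in X$ satisfy $0\leq a\leq|u|$. By Kakutani's theorem, we may identify the ideal generated by $|u|$ with a lattice $C(K)$ in such a way that $|u|$ is the constant function $1$. Let $y$ be the pointwise product $au$. Then $|y|=a$, so $y\in X$, and $|u-2y|=|1-2a|\leq|u|$. Therefore
\[2\|a\|=\|2y\|\leq\|u-2y\|\leq\|u\|.\]
These elements $a$ form an increasing net with supremum $\Pi|u|=|\Pi u|$, and the net converges to its supremum in the weak-$*$ topology. Weak-$*$ lower semicontinuity of the norm now yields \eqref{half}.

It remains to deduce that $X$ is Asplund. In case (d), we have $\ker(\Pi)\subseteq O(X)=\{0\}$, so $X$ is reflexive. In cases (b) and (c), choose a countable weak-$*$ dense set $D\subseteq B_{X^*}$. Any $u\in X^{**}$ that vanishes on $D$ lies in $O(X)$ by Remark~\ref{O rem}, and is thus zero. Hence the span of $D$ is norm dense, and $X^*$ is separable.
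\end{proof}

For condition (e), we use that the isometry group normalizes the Boolean algebra of $L$-projections.

\begin{prop}\label{L summand}
If $\cN(X)$ contains the contractions of rank one, then neither $X$ nor $X^*$ has a nontrivial $L$-summand.
\end{prop}

\begin{proof}
Let $(Y,Z)$ be either $(X,X^*)$ or $(X^*,X)$, so that $Z$ is a norming subspace of $Y^*$. Taking adjoints in the second case, we see that $y\otimes\ph\in\cN(Y)$ for all $y\in S_Y$ and $\ph\in S_Z$. Let $\mathcal{P}$ be the Boolean algebra of $L$-projections on $Y$. Conjugation by any $g\in G_Y$ is an automorphism of $\mathcal{P}$. Suppose that $\mathcal{P}$ contains some $P\neq 0,1$.

Assume first that $\mathcal{P}$ has an atom $Q$, and consider the continuous seminorm
\[\rho(T):=\|QTP\|+\|QT(1-P)\|\]
on $\B(Y)$. For $g\in G_Y$, the atom $g^{-1}Qg$ lies below $P$ or below $1-P$, so one of the two terms of $\rho(g)$ vanishes. Thus $\rho\leq 1$ on $\cN(Y)$. Choose unit vectors $y$, $y_1$ and $y_2$ in the ranges of $Q$, $P$ and $1-P$, respectively. Since $\|y_1+y_2\|=2$, there is $\ph\in S_Z$ with $|\ph(y_1)|+|\ph(y_2)|>1$. Then $\rho(y\otimes\ph)>1$, which is impossible.

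Assume now that $\mathcal{P}$ has no atoms. Fix $y\in S_Y$ and $\ph\in S_Z$, and let $T$ be a convex combination of $g_1,\dots,g_n\in G_Y$ with $\|T-y\otimes\ph\|<1/2$. The formula
\[\mu(Q):=\sum_{i=1}^n\|Qg_i^{-1}y\|\]
defines a finite, completely additive measure on the atomless complete Boolean algebra $\mathcal{P}$. Hence the identity is a finite sum of disjoint $L$-projections of measure less than $1/2$. As $Y$ is the $\ell^1$-sum of their ranges, one of them, say $Q$, satisfies $\|\ph\circ Q\|=1$. Set $R:=\bigvee_{i=1}^n g_iQg_i^{-1}$. Then $\|Ry\|\leq\mu(Q)<1/2$ and $(1-R)TQ=0$. This gives the contradiction
\[\tfrac12<\|(1-R)y\|=\|(1-R)(y\otimes\ph)Q\|\leq\|y\otimes\ph-T\|<\tfrac12.\qedhere\]
\end{proof}

Combining these results with those of Section~\ref{rank two section}, we obtain a stronger form of Theorem~\ref{intro main}.

\begin{thm}\label{main}
Let $X$ satisfy one of the conditions (a)--(e) of Theorem~\ref{intro main}. If $\cN(X)$ contains every contraction of rank at most two, and in particular if $\B(X)$ is unitary, then $X$ is a Hilbert space.
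\end{thm}

\begin{proof}
Proposition~\ref{L summand} rules out (e). Each of (b), (c) and (d) implies (a), by Proposition~\ref{asplund} and Theorem~\ref{classical}(2). Under (a), the space $X$ is uniformly convex by Proposition~\ref{uc}, and Proposition~\ref{hilbert} applies.
\end{proof}

\section{Unitary algebras without a natural involution}

In this section, we prove Theorem~\ref{intro inv}. Scalars are complex and ideals are two-sided. For a group $\Gamma$, we identify group elements with point masses in $\ell^1(\Gamma)$, and use the involution given by $a^*(s)=\overline{a(s^{-1})}$. A bounded function $\phi$ on $\Gamma$ is regarded as the functional $a\mapsto\sum_{s}a(s)\phi(s)$.

We begin with a closed ideal that is not self-adjoint. The construction follows the counterexamples to spectral synthesis of Schwartz, Malliavin and Rudin \cite[Chapter~7]{Rud}. We give the details in order to have an explicit, finitely supported generator.

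\begin{lma}\label{synthesis}
Let $e_1,\dots,e_{10}$ be the standard generators of $\Z^{10}$, and let $r\in\ell^1(\Z^{10})$ be the sum of the corresponding point masses. Then $r^*$ is not in the closed ideal generated by $r$.
\end{lma}

\begin{proof}
For $n\in\Z^{10}$ and $\zeta\in\C$, set
\[F_n(\zeta):=\int_{\T^{10}}z^n\exp\big(i\re\big(\overline{\zeta}(z_1+\dots+z_{10})\big)\big)\,dz,\]
where $dz$ is normalized Haar measure. This is a product of ten integrals of the form $\frac{1}{2\pi}\int_0^{2\pi}e^{i\psi(\theta)}\,d\theta$, with $\psi(\theta)=n_j\theta+|\zeta|\cos(\theta-\arg\zeta)$. The circle splits into four arcs, on each of which $|\psi''|$ or $|\psi'''|$ is everywhere at least $|\zeta|/\sqrt2$. By van der Corput's lemma \cite[Section~VIII.1.2]{Ste}, if $k\geq 2$ and $|\psi^{(k)}|\geq\lambda$ on an interval, then the integral of $e^{i\psi}$ over it has modulus at most $c_k\lambda^{-1/k}$. Hence there is a constant $C$, independent of $n$ and $\zeta$, such that
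\begin{equation}\label{decay}
|F_n(\zeta)|\leq C(1+|\zeta|)^{-10/3}.
\end{equation}
Writing $dA$ for area measure, we may therefore define a bounded function on $\Z^{10}$ by
\[\phi(n):=\int_\C\zeta F_n(\zeta)\,dA(\zeta).\]
Differentiation under the integral sign gives
\[\sum_{j=1}^{10}F_{n+e_j}=-2i\,\frac{\partial F_n}{\partial\overline{\zeta}}\qquad\text{and}\qquad\sum_{j=1}^{10}F_{n-e_j}=-2i\,\frac{\partial F_n}{\partial\zeta}.\]
We multiply by $\zeta$ and integrate by parts over the disc of radius $R$. By \eqref{decay}, the boundary terms are $O(R^{-4/3})$. Letting $R\to\infty$, we obtain
\[\sum_{j=1}^{10}\phi(n+e_j)=0\quad\text{for all }n\in\Z^{10},\qquad\text{and}\qquad\phi(r^*)=2i\int_\C F_0\,dA.\]
The first identity says that $\phi$ vanishes on all translates of $r$, and hence on the closed ideal that $r$ generates. The function $F_0$ is the tenth power of a real-valued continuous function, and $F_0(0)=1$. Thus $\phi(r^*)\neq 0$.
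\end{proof}

In the quotient by this ideal, $r^*$ lies in the radical, because every character that vanishes on $r$ also vanishes on $r^*$. To remedy this, we use that the product of a radical element with a shift need not be quasinilpotent. A similar effect is known for skew polynomial rings \cite{Ram}.

\begin{nota}
For a group $H$, the wreath product $H\wr\Z$ consists of the elements $bt^l$ with $b=(b_k)_k\in\bigoplus_{k\in\Z}H$ and $l\in\Z$. We identify $H$ with the summand of index $0$, and $t^kHt^{-k}$ is the summand of index $k$. In particular, $\ell^1(H)$ is a $*$-subalgebra of $\ell^1(H\wr\Z)$.
\end{nota}

\begin{prop}\label{wreath}
Let $H$ be a group, let $I$ be a closed ideal of $\ell^1(H)$, and let $r\in I$ satisfy $r^*\notin I$. Then there is a primitive ideal $P$ of $\ell^1(H\wr\Z)$ with $r\in P$ and $r^*\notin P$.
\end{prop}

\begin{proof}
Since $I$ is proper, its distance from the unit is $1$. By the Hahn--Banach theorem, there are $\phi,\omega\in\ell^\infty(H)$ of norm one that vanish on $I$ and satisfy $c:=\phi(r^*)\neq 0$ and $\omega(1)=1$. For $m\geq 1$, define a function on $H\wr\Z$ by
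\[\Phi_m(bt^l):=\prod_{0\leq k<m}\phi(b_k)\prod_{k<0\text{ or }k\geq m}\omega(b_k).\]
All but finitely many factors equal $1$, and $\|\Phi_m\|_\infty\leq 1$. Let $J$ be the closed ideal of $\ell^1(H\wr\Z)$ generated by $r$.

\textbf{Claim:} \emph{$\Phi_m$ vanishes on $J$.} Fix $s=bt^l$ and $s'=b't^{l'}$ in $H\wr\Z$. For $h\in H$, the coordinate of index $l$ of $shs'$ is $b_lhb_0'$, and its other coordinates do not depend on $h$. Hence $\Phi_m(srs')$ is a scalar multiple of $\phi(b_lrb_0')$ or of $\omega(b_lrb_0')$. Both are zero, since $b_lrb_0'\in I$. The elements $srs'$ span a dense subspace of $J$, so the claim follows.

We have
\[(r^*t)^m=r^*(tr^*t^{-1})\cdots(t^{m-1}r^*t^{1-m})\,t^m,\]
and the first $m$ factors on the right are supported in the summands of indices $0,\dots,m-1$, respectively. Thus $\Phi_m((r^*t)^m)=c^m$, and the claim gives
\[\|(r^*t)^m+J\|\geq|c|^m\qquad\text{for all }m\geq 1.\]
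The element $r^*t+J$ therefore has nonzero spectral radius, and so lies outside the Jacobson radical of $\ell^1(H\wr\Z)/J$. Consequently, some primitive ideal $P\supseteq J$ does not contain $r^*t$. This ideal contains $r$ but not $r^*$.
\end{proof}

\begin{thm}\label{no involution}
There is a separable, primitive, unitary complex Banach algebra $A$ with commuting unitaries $u_1,\dots,u_{10}$ such that $\sum_j u_j=0$ and $\sum_j u_j^{-1}\neq 0$. In particular, $A$ is semisimple, and no additive map $A\to A$ sends every unitary to its inverse.
\end{thm}

\begin{proof}
Let $r$ be as in Lemma~\ref{synthesis}. Proposition~\ref{wreath} gives a primitive ideal $P$ of $\ell^1(\Z^{10}\wr\Z)$ that contains $r$ but not $r^*$. Primitive ideals are closed, so $A:=\ell^1(\Z^{10}\wr\Z)/P$ is a separable primitive Banach algebra. It is unitary by Remark~\ref{quotients}. Let $u_j$ be the image of the point mass at $e_j$. Then $\sum_j u_j=r+P=0$, while $\sum_j u_j^{-1}=r^*+P\neq 0$. An additive map inverting the unitaries would send the first sum to the second.
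\end{proof}

The same construction applies to groups with two generators.

\begin{cor}\label{not good}
Let $\Gamma$ be a group that maps onto $H\wr\Z$ for some infinite abelian group $H$. Then $\ell^1(\Gamma)$ has a primitive ideal that is not self-adjoint. In particular, this holds for $\Z\wr\Z$ and for every nonabelian free group.
\end{cor}

\begin{proof}
By a theorem of Rudin \cite[Section~7.7]{Rud}, the group algebra of any noncompact locally compact abelian group has a closed ideal that is not self-adjoint. Applying Proposition~\ref{wreath} to such an ideal of $\ell^1(H)$, we get a primitive ideal of $\ell^1(H\wr\Z)$ that is not self-adjoint. Its preimage under the surjective $*$-homomorphism $\ell^1(\Gamma)\to\ell^1(H\wr\Z)$ has the same two properties. The last assertion holds because $\Z\wr\Z$ is generated by two elements.
\end{proof}

\end{document}
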